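\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title[Products of odd $q$-zeta values]{Products of odd $q$-zeta values up to weight $A$ span at least $A^{2-o(1)}$ dimensions}
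\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $q$ be algebraic with $0<|q|<1$, and let $\zeta_q(s)=\sum_{n\ge1}\sigma_{s-1}(n)q^n$. We prove that the products of $\zeta_q(3),\zeta_q(5),\ldots$ of total weight at most $A$ span a $\Q$-vector space of dimension $\gg A^2/(\log A)^3$, and that products of at most two factors already give dimension $\gg A$. For these spaces, the theorem of Krattenthaler, Rivoal and Zudilin gives $\gg\sqrt{A}$ when $1/q\in\Z$. We obtain the same bounds for reciprocal sums of odd powers of the Fibonacci numbers $F_{2n}$.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the arithmetic of zeta values at odd integers. After Ap\'ery \cite{Ap79} proved that $\zeta(3)\notin\Q$, progress long took the form of statements about families. Ball and Rivoal \cite{BR01} showed that the odd zeta values span an infinite-dimensional space over $\Q$. Zudilin \cite{Zu01} found an irrational number among $\zeta(5),\zeta(7),\zeta(9),\zeta(11)$, and Lai and Zhou \cite{LZ21} found two among $\zeta(5),\zeta(7),\ldots,\zeta(35)$. Fischler \cite{Fi21} raised the lower bound for the dimension up to weight $A$ to the order $\sqrt{A/\log A}$.

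In 2026, Fauzan \cite{Fa26} proved the irrationality of $\zeta(5)$ by means of Hankel determinants; see also \cite{FLSZ26}. In December 2026, OpenAI announced a theorem on periods which contains the algebraic independence of the odd zeta values, and Davidson announced the $p$-adic counterpart (see the accounts in \cite{As26,Xi26}). We make no use of these announcements.

We study the same problem for the $q$-zeta values
\[
\zeta_q(s)=\sum_{t=1}^{\infty}\frac{t^{s-1}q^t}{1-q^t}=\sum_{n=1}^{\infty}\sigma_{s-1}(n)q^n\qquad(0<|q|<1),
\]
which satisfy $(1-q)^s\zeta_q(s)\to(s-1)!\,\zeta(s)$ as $q\to1^-$, for $s\ge2$. At algebraic $q$ they are not known to be periods, and the old contrast between the two parities remains. For even $s$ they are transcendental, by Nesterenko's theorem \cite{Ne96}. For odd $s$, the best order of growth that we know of in the literature is the following.

\begin{theorem}[Krattenthaler, Rivoal and Zudilin \cite{KRZ06}]\label{KRZ}
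Let $1/q\in\Z\setminus\{0,\pm1\}$. As the odd integer $A$ tends to infinity,
\[
\dim_{\Q}\bigl(\Q+\Q\zeta_q(3)+\Q\zeta_q(5)+\cdots+\Q\zeta_q(A)\bigr)\ge\frac{\pi+o(1)}{2\sqrt{\pi^2+12}}\sqrt{A}.
\]
\end{theorem}

For the same $q$, Jouhet and Mosaki \cite{JM10} showed that one of $\zeta_q(3),\zeta_q(5),\zeta_q(7),\zeta_q(9)$ is irrational. The odd $q$-zeta values are expected to be algebraically independent, so one would like to know the size of the ring that they generate. Theorem \ref{KRZ} leaves open the possibility that those of weight at most $A$ all lie in a number field of degree $O(\sqrt A)$.

For a number field $L\subset\CC$, let $V_k(A;L)$ be the $L$-vector space spanned by $1$ and the products
\[
\zeta_q(s_1)\cdots\zeta_q(s_l),\qquad l\le k,\quad s_1,\ldots,s_l\ge3\text{ odd},\quad s_1+\cdots+s_l\le A.
\]
Let $V(A;L)$ be the space obtained with no restriction on $l$. Our main result gives lower bounds of linear to almost quadratic order.

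\begin{theorem}\label{main}
Let $q$ be algebraic with $0<|q|<1$, and let $k\ge2$. There are constants $c(q,k)>0$ and $c(q)>0$ such that, for all sufficiently large $A$ and every number field $L\subset\CC$,
\begin{align}
[L:\Q]\cdot\dim_L V_k(A;L)&\ge c(q,k)\,A^{2-\frac{3}{k+1}},\label{main1}\\
[L:\Q]\cdot\dim_L V(A;L)&\ge c(q)\,\frac{A^2}{(\log A)^3}.\label{main2}
\end{align}
If $1/q\in\Z$, then $\dim_\Q V_2(A;\Q)\ge A/142$ for all sufficiently large $A$.
\end{theorem}

\begin{corollary}\label{cor}
Let $q$ be algebraic with $0<|q|<1$.
\begin{enumerate}
\item For large odd $A$, the field $\Q(\zeta_q(3),\zeta_q(5),\ldots,\zeta_q(A))$ has degree at least $c(q)A^2/(\log A)^3$ over $\Q$ (the degree may be infinite).
\item There do not exist a number $\xi\in\CC$, a number field $L$ and an exponent $\tau<2$ such that, for every odd $s\ge3$, the value $\zeta_q(s)$ is a polynomial in $\xi$ over $L$ of degree $O(s^{\tau})$.
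\end{enumerate}
\end{corollary}

The second assertion excludes a formula like Euler's $\zeta(2j)\in\Q\pi^{2j}$. The case $k=2$ of Theorem \ref{main} implies Theorem \ref{KRZ}, up to the constant, for every algebraic $q$, since $d$ numbers have at most $d(d+1)/2$ pairwise products. We do fall short of a linear bound for the span of the values themselves ($k=1$), and we do not prove the irrationality of any individual value.

Here is an outline of the proof. In place of the well-poised series of \cite{KRZ06}, we use a Lambert function $f$ whose Laurent coefficients at every point $q^i$ are the odd $q$-zeta values, up to algebraic terms. We remove $n$ of its poles with a polynomial $Z_n$ and form monomials in the derivatives of $Z_nf$. The first $a$ Taylor coefficients of these monomials at the $n$ points are linear forms of logarithmic height $O(n^2)$, with a leading constant \emph{independent of $a$}. The monomials are numerous, while their poles have small order. If the dimension is small, their number allows us to eliminate all the irrational terms and obtain a non-zero algebraic determinant. The small order of the poles makes this determinant too small.

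Several ingredients come from earlier work. The scheme is Schneider's method, which Bundschuh and Waldschmidt \cite{BW89} applied to $q$-series, in the form of Laurent's interpolation determinants \cite{La91}. Determinants of growing size are also central to \cite{Fa26,FLSZ26}. The aim of making heights nearly independent of the weight is taken from Fischler \cite{Fi21}. Our non-vanishing lemma is of Shidlovskii type (compare \cite{AMV07}), and it uses a destabilizing subspace in the spirit of Faltings and W\"ustholz \cite{FW94}.

Sections \ref{secforms}--\ref{secasym} contain the proof of Theorem \ref{main}. Section \ref{secfib} applies the same argument to Fibonacci numbers.

\section{Auxiliary Functions and Linear Forms}\label{secforms}

From now on $L\subset\CC$ is a number field containing $q$. We put $\lambda=\log(1/|q|)$ and $\theta=X\frac{d}{dX}$, and we write $h(q)$ for the absolute logarithmic Weil height of $q$.

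A meromorphic function $f$ on $\CC^\times$ is called \emph{admissible} if it has the following three properties. Its poles are simple and lie in $q^{\Z}$. It satisfies
\begin{equation}\label{feq}
f(qX)=zf(X)+\eta(X),\qquad\eta(X)=c_0+\frac{c_1}{qX-1},
\end{equation}
with $z,c_1\in L^\times$ and $c_0\in L$. Finally, $\gamma_0\in L$ in the expansion
\[
xf(e^x)=\sum_{w=0}^{\infty}\gamma_wx^w.
\]
For such $f$, let $E_k(A)$ be the $L$-vector space spanned by $1$ and the products $\gamma_{w_1}\cdots\gamma_{w_l}$ with $l\le k$ and $w_1+\cdots+w_l\le A$.

\begin{lemma}\label{example}
The function
\[
f(X)=\sum_{s=1}^{\infty}\frac{q^sX}{1-q^sX}+\sum_{s=0}^{\infty}\frac{q^s}{X-q^s}-2\zeta_q(1)
\]
is admissible, and $E_k(A)=V_k(A;L)$ for this function.
\end{lemma}

\begin{proof}
Shifting the index in both series gives \eqref{feq} with $z=1$, $c_0=1$ and $c_1=2$. For $|q|<|X|<|q|^{-1}$ we have
\[
f(X)=\frac1{X-1}+\sum_{t=1}^{\infty}\frac{q^t}{1-q^t}\,(X^t+X^{-t}-2).
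\]
Therefore
\[
xf(e^x)=\frac{x}{e^x-1}+2\sum_{w\ge3,\ w\text{ odd}}\frac{\zeta_q(w)}{(w-1)!}\,x^w,
\]
and the first term on the right has rational Taylor coefficients.
\end{proof}

All our results follow from one inequality.

\begin{proposition}\label{prop}
Let $f$ be admissible, and let $a,b,k$ be positive integers with $a\ge32(k+1)$. Then
\[
\dim_LE_k(a+kb)\ge\min\left\{\frac1a\binom{b+k}{k},\ \frac{\lambda}{[L:\Q]\,h(q)}\cdot\frac{a^2}{128\,k(k+1)\,b}\right\}.
\]
\end{proposition}

Until the proof of Proposition \ref{prop} is complete, we fix $f,a,b,k$ and write
\[
E=E_k(a+kb),\qquad\delta=\dim_LE,\qquad r=\binom{b+k}{k}.
\]
We also fix an $L$-basis $\omega_1=1,\omega_2,\ldots,\omega_\delta$ of $E$. The integer $n$ tends to infinity, and the constants implied by $O(\cdot)$ may depend on all the fixed data. Put
\[
m=an,\qquad K=(k+2)n,\qquad Z_n(X)=\prod_{i=0}^{n-1}(X-q^i).
\]
Let $\cG_n$ be the set of functions
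\[
G(X)=X^u\prod_{\nu=1}^{l}\theta^{j_\nu}(Z_nf)(X),\qquad0\le u\le K,\quad0\le l\le k,\quad0\le j_\nu<b.
\]
They are holomorphic at $1,q,\ldots,q^{n-1}$, and their poles at the other points of $q^\Z$ have order at most $kb$. For a linear combination $G$ of these functions, define $m$ numbers $S_{i,e}(G)$ by
\[
G(q^ie^x)\equiv\sum_{e=0}^{a-1}S_{i,e}(G)\,x^e\pmod{x^a},\qquad0\le i<n.
\]

\begin{lemma}\label{forms}
For $G\in\cG_n$, $0\le i<n$ and $0\le e<a$, we have
\begin{equation}\label{rho}
S_{i,e}(G)=\sum_{\mu=1}^{\delta}\rho_{i,e,\mu}(G)\,\omega_\mu\quad\text{with}\quad\rho_{i,e,\mu}(G)\in L.
\end{equation}
\end{lemma}

\begin{proof}
For $0\le s\le i<n$, consider the polynomial
\[
Z_{i,s}(y)=\frac{Z_n(q^iy)}{q^sy-1}=q^{i-s}\prod_{0\le j<n,\ j\ne i-s}(q^iy-q^j).
\]
Iterating \eqref{feq} and multiplying by $Z_n(q^iy)$, we get
\begin{equation}\label{shift}
(Z_nf)(q^iy)=z^iZ_{i,0}(y)\cdot(y-1)f(y)+\sum_{s=1}^{i}z^{i-s}\bigl(c_0Z_n(q^iy)+c_1Z_{i,s}(y)\bigr).
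\end{equation}
Substitute $y=\exp x$, so that $\theta$ becomes $d/dx$. The coefficient of $x^e$ in $(y-1)f(y)$ is a rational linear combination of $\gamma_0,\ldots,\gamma_e$. Hence the coefficient of $x^e$ in $\theta^j(Z_nf)(q^iy)$ is an $L$-linear combination of $1,\gamma_1,\ldots,\gamma_{e+j}$. Multiplying at most $k$ such series gives $S_{i,e}(G)\in E_k(e+k(b-1))\subset E$.
\end{proof}

\section{Arithmetic of the Linear Forms}

For a place $v$ of $L$, let $|\cdot|_v$ extend the usual or the $p$-adic absolute value of $\Q$, and let $d_v$ be the local degree. Thus $\sum_vd_v\log\max\{1,|q|_v\}=[L:\Q]\,h(q)$. The identity \eqref{shift} contains no denominators $1-q^s$, and for this reason $a$ and $b$ do not appear in the main term of the next bound.

\begin{lemma}\label{heights}
There are constants $C_v\ge1$, independent of $n$ and equal to $1$ for all but finitely many $v$, such that every coefficient in \eqref{rho} satisfies
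\[
|\rho_{i,e,\mu}(G)|_v\le C_v^{\,n}\max\{1,|q|_v\}^{(2k+2)n^2}.
\]
\end{lemma}

\begin{proof}
The length of a polynomial is the sum of the absolute values of its coefficients. Each of $Z_n(q^iy)$ and $Z_{i,s}(y)$ is an integer polynomial in $q$ and $y$ of length at most $2^n$. Its degree is at most $n^2$ in $q$ and at most $n$ in $y$. The factor $X^u$ of $G$ contributes $q^{iu}y^u$, where $iu\le(k+2)n^2$.

The number $S_{i,e}(G)$ involves only Taylor coefficients of \eqref{shift} of order less than $a+b$. Consequently there is a positive integer $d_0$, independent of $n$, such that
\[
d_0\,S_{i,e}(G)=\sum_{\Gamma}P_\Gamma(q,z,c_0,c_1)\,\Gamma.
\]
Here $\Gamma$ runs over the fixed finite set of products that span $E$. Each $P_\Gamma$ is an integer polynomial of length $\exp(O(n))$, of degree at most $kn^2+(k+2)n^2$ in $q$, and of degree $O(n)$ in the other variables. The lemma follows on expressing each $\Gamma$ in the basis $\omega_1,\ldots,\omega_\delta$, with coefficients that do not depend on $n$.
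\end{proof}

\begin{lemma}\label{liouville}
Let $\Delta$ be a non-zero determinant of order $N\le\delta m$ whose entries are among the numbers $\rho_{i,e,\mu}(G)$ with $G\in\cG_n$. Then
\[
\log|\Delta|\ge-(2k+2)\,[L:\Q]\,h(q)\,\delta a\,n^3-O(n^2).
\]
\end{lemma}

\begin{proof}
By Lemma \ref{heights}, $|\Delta|_v\le C_v^{\,nN}\max\{1,|q|_v\}^{(2k+2)n^2N}$, with an additional factor $N!$ if $v$ is archimedean. We insert these bounds in the product formula $\prod_v|\Delta|_v^{d_v}=1$ at every place except the one given by $L\subset\CC$.
\end{proof}

\section{Non-vanishing}

In this section we show that, when $\delta$ is small, the Taylor coefficients can be prescribed arbitrarily in $L$.

\begin{lemma}\label{interpolation}
Suppose that $\delta a<r$, and let $n$ be sufficiently large. For any $m$ elements $\alpha_{i,e}\in L$, there is an $L$-linear combination $G$ of elements of $\cG_n$ such that $S_{i,e}(G)=\alpha_{i,e}$ for all $0\le i<n$ and $0\le e<a$.
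\end{lemma}

We first restate the problem algebraically. Let $\cM$ be the space of polynomials of total degree at most $k$ in indeterminates $Y_0,\ldots,Y_{b-1}$ over $L(X)$. It has dimension $r$ over $L(X)$. Define an $L$-algebra automorphism $\sigma$ of $L(X)[Y_0,\ldots,Y_{b-1}]$ by
\[
\sigma X=qX,\qquad\sigma Y_j=zY_j+\theta^j\eta.
\]
Let $\widehat P$ be the meromorphic function obtained from $P$ by substituting $Y_j=\theta^jf$. By \eqref{feq}, $\widehat{\sigma P}(X)=\widehat P(qX)$. An $L(X)$-subspace $\cN\subset\cM$ is called \emph{stable} if $\sigma\cN\subset\cN$. In that case $\sigma\cN=\cN$, because the two spaces have the same dimension.

The following lemma is proved by a standard argument of H\"older type; compare \cite{HS08}.

\begin{lemma}\label{one}
Every non-zero stable subspace $\cN$ contains $1$.
\end{lemma}

\begin{proof}
Fix a monomial order that refines the total degree. Choose a non-zero $P\in\cN$ with the smallest possible leading monomial and with leading coefficient $1$. Let $l$ be its total degree. The automorphism $\sigma$ multiplies a monomial of degree $l$ in the $Y_j$ by $z^l$, up to terms of lower degree. The leading term therefore cancels in $\sigma P-z^lP\in\cN$, and so $\sigma P=z^lP$. In particular, the coefficients of the monomials of degree $l$ in $P$ are invariant under $X\mapsto qX$, and hence lie in $L$.

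Suppose that $l\ge1$. We have $\frac{\partial}{\partial Y_j}\circ\sigma=z\,\sigma\circ\frac{\partial}{\partial Y_j}$. Applying $l-1$ suitable partial derivatives to $P$, we obtain $P'=\sum_j\beta_jY_j+R$ with $\sigma P'=zP'$, where $R\in L(X)$ and the $\beta_j\in L$ are not all zero. Comparing constant terms gives
\[
\sum_j\beta_j\theta^j\eta(X)=zR(X)-R(qX).
\]
The left side has exactly one pole in $q^\Z$, since the only pole of $\theta^j\eta$ is at $q^{-1}$ and has order $j+1$. If $R$ has no pole in $q^\Z$, then the right side has none. Otherwise, let $s_1$ and $s_2$ be the least and the greatest $s$ for which $q^s$ is a pole of $R$. The right side then has the two distinct poles $q^{s_1-1}$ and $q^{s_2}$. Both cases are impossible, so $l=0$ and $P=1$.
\end{proof}

Next we describe the local conditions. For $R\in L(X)$ and $0\le j<b$, put
\[
[R]_j=\sum_{\nu=0}^{j}\binom j\nu(\theta^{j-\nu}R)\,Y_\nu,\qquad\text{so that}\quad\widehat{[R]_j}=\theta^j(Rf).
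\]
The Leibniz rule gives
\begin{equation}\label{leibniz}
[R_1R]_j=\sum_{\nu=0}^{j}\binom j\nu(\theta^{j-\nu}R_1)\,[R]_\nu,\qquad\sigma[R]_j=z\,[\sigma R]_j+\theta^j(\eta\cdot\sigma R).
\end{equation}
For $i\ge0$, let $\cO_i\subset L(X)$ be the local ring at $q^i$, with uniformizer $t_i=q^{-i}X-1$. We define $\cO_i$-modules $\cK_i\subset\cL_i\subset\cB_i\subset\cM$ as follows:
\begin{itemize}
\item $\cB_i$ is spanned by the monomials of degree at most $k$ in $Y_0,\ldots,Y_{b-1}$;
\item $\cL_i$ is spanned by the monomials of degree at most $k$ in $[t_i]_0,\ldots,[t_i]_{b-1}$, so that $\widehat P$ is holomorphic at $q^i$ for $P\in\cL_i$;
\item $\cK_i$ consists of those $P\in\cL_i$ for which $\widehat P$ vanishes at $q^i$ to order at least $a$.
\end{itemize}
Since $\sigma t_{i+1}=t_i$ and $\eta\in\cO_i$, the second identity in \eqref{leibniz} shows that
\begin{equation}\label{equiv}
\sigma\cB_{i+1}=\cB_i,\qquad\sigma\cL_{i+1}=\cL_i,\qquad\sigma\cK_{i+1}=\cK_i\qquad(i\ge0).
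\end{equation}
For a stable subspace $\cN$, the number
\[
\kappa(\cN)=\dim_L\,(\cN\cap\cB_i)/(\cN\cap\cK_i)
\]
is therefore independent of $i\ge0$.

The matrix expressing the monomials in the $[t_0]_j$ through the monomials in the $Y_j$ is triangular, and its diagonal entries are powers $t_0^{\,l}$ with $l\le k$. Thus $\dim_L\cB_0/\cL_0\le kr$. As in the proof of Lemma \ref{forms}, the first $a$ Taylor coefficients of $\widehat P(\exp x)$ lie in $E$ when $P\in\cL_0$. Thus $\dim_L\cL_0/\cK_0\le\delta a$, and
\begin{equation}\label{kappa}
\kappa(\cM)\le kr+\delta a.
\end{equation}

\begin{proof}[Proof of Lemma \ref{interpolation}]
Choose a stable subspace $\cN$ that maximizes the integer $(k+1)\dim\cN-\kappa(\cN)$, and put $d=\dim\cN$. This choice does not involve $n$. By \eqref{kappa}, the maximum is at least $r-\delta a>0$. Hence $\cN\ne0$, and $1\in\cN$ by Lemma \ref{one}. Every stable subspace $\cN'\subset\cN$ satisfies
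\begin{equation}\label{slope}
\kappa(\cN)-\kappa(\cN')\le(k+1)(d-\dim\cN').
\end{equation}

Let $\cB$ be the trivial vector bundle on $\mathbb P^1_L$ with generic fibre $\cM$ whose basis consists of the monomials in the $Y_j$. Each subspace $\cN'\subset\cM$ determines a subbundle $\cB\cap\cN'$, and $\deg(\cB\cap\cN')\le0$. Let $\cE\subset\cF\subset\cB\cap\cN$ be the subsheaves with stalks
\[
\cE_{q^i}=\cN\cap\cK_i,\qquad\cF_{q^i}=\cN\cap\cL_i\qquad(0\le i<n),
\]
and with the same stalks as $\cB\cap\cN$ at all other points.

\smallskip
\emph{Step 1: $H^1(\cE(K\infty))=0$ for large $n$.}
Every vector bundle on the projective line over a field is a direct sum of line bundles \cite{HM82}. So $\cN$ has a basis $P_1,\ldots,P_d$ such that
\[
\cE=\bigoplus_{\nu=1}^{d}\cO(e_\nu\infty)\,P_\nu,\qquad e_1\ge\cdots\ge e_d.
\]

For a closed point $\mathfrak p$, write $q\mathfrak p$ for its image under $X\mapsto qX$. The functions $\theta^j\eta$ are regular away from $q^{-1}$, including at $0$ and $\infty$. Together with \eqref{equiv}, this shows that $\sigma$ maps $\cE_{q\mathfrak p}$ into $\cE_{\mathfrak p}$ unless $\mathfrak p=q^{-1}$ or $\mathfrak p=q^{n-1}$. At $q^{-1}$ the inclusion holds if we allow a pole of order $kb$. At $q^{n-1}$ it holds if we allow a pole of order $\kappa(\cM)$. Put $C=kb+\kappa(\cM)$, which is independent of $n$.

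It follows that the coefficient of $P_\mu$ in $\sigma P_\nu$ is a global section of a line bundle of degree $e_\mu-e_\nu+C$. This coefficient vanishes whenever $e_\nu-e_\mu>C$. Let $d'<d$ be the largest index with $e_{d'}-e_{d'+1}>C$, or let $d'=0$ if there is no such index. Then the span $\cN'$ of $P_1,\ldots,P_{d'}$ is stable. By \eqref{slope},
\begin{align*}
\sum_{\nu>d'}e_\nu&=\deg\cE-\deg(\cE\cap\cN')\\
&=\deg(\cB\cap\cN)-\deg(\cB\cap\cN')-n\bigl(\kappa(\cN)-\kappa(\cN')\bigr)\\
&\ge\deg(\cB\cap\cN)-(k+1)(d-d')\,n.
\end{align*}
Consecutive terms of the sum differ by at most $C$, so
\[
e_d\ge-(k+1)n+\deg(\cB\cap\cN)-Cr.
\]
The last two terms are independent of $n$. As $K=(k+2)n$, we have $e_d+K\ge0$ for large $n$, and Step 1 follows.

\smallskip
\emph{Step 2: prescribing the Taylor coefficients.}
By Step 1, the map
\[
H^0(\cF(K\infty))\longrightarrow\bigoplus_{i=0}^{n-1}(\cN\cap\cL_i)/(\cN\cap\cK_i)
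\]
is surjective. Since $1\in\cN$, we have $\cO_i\subset\cN\cap\cL_i$. Moreover, the map $R\mapsto R(q^i\exp x)$ sends $\cO_i$ onto $L[[x]]/(x^a)$. Hence there is $P\in H^0(\cF(K\infty))$ with
\[
\widehat P(q^i\exp x)\equiv\sum_{e=0}^{a-1}\alpha_{i,e}x^e\pmod{x^a}\qquad(0\le i<n).
\]

\smallskip
\emph{Step 3: $\widehat P$ lies in the $L$-span of $\cG_n$.}
Write $P$ in the basis of $\cM$ formed by the monomials in $[Z_n]_0,\ldots,[Z_n]_{b-1}$. For $0\le i<n$, the quotient $Z_n/t_i$ is a unit of $\cO_i$, so by \eqref{leibniz} these monomials form a basis of $\cL_i$. At every other finite point $Z_n$ is a unit, and they form a basis of the stalk of $\cB$. The coordinates of $P$ therefore lie in $L[X]$.

At $\infty$, the functions $X^{-n}\theta^jZ_n$ are regular and $X^{-n}Z_n$ is a unit. So the monomials in the $X^{-n}[Z_n]_j$ form a basis of the stalk of $\cB$ there. Thus the coordinate of $P$ on a monomial of degree $l$ has degree at most $K-ln\le K$. We may take $G=\widehat P$.
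\end{proof}

\section{Asymptotics and Proof of Theorem \ref{main}}\label{secasym}

We now bound the determinants formed from the numbers $S_{i,e}(G)$ themselves.

\begin{lemma}\label{small}
Uniformly for $G_1,\ldots,G_m\in\cG_n$, we have
\[
\Bigl|\det\bigl(S_{i,e}(G_\nu)\bigr)_{(i,e),\,\nu}\Bigr|\le\exp\left(-\frac{\lambda a^3}{64\,kb}\,n^3+O(n^2)\right).
\]
\end{lemma}

\begin{proof}
Put $B=kb$ and $T=\lfloor m/(8B)\rfloor$. We may assume that $T\ge1$. Let
\[
D(X)=\prod_{s=1}^{T}\bigl(1-q^sX\bigr)^B\bigl(1-q^{n-1+s}X^{-1}\bigr)^B.
\]
For $G\in\cG_n$, the function $DG$ is holomorphic on the closed annulus
\[
|q|^{n+T-1/2}\le|X|\le|q|^{-T-1/2}.
\]

We first estimate $DG$ on the two boundary circles. Each $\theta^j\eta$ is bounded on the union of the circles $|X|=|q|^{s+1/2}$, $s\in\Z$. By \eqref{feq}, it follows that $|\theta^jf|\le\exp(O(|s|+1))$ on the circle of index $s$, for $j<b$. Also $|\theta^jZ_n(X)|\le n^j2^n\max\{1,|X|\}^n$. On both boundary circles, therefore,
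\[
|G|\le\exp\bigl(\lambda(2k+2)nT+O(n)\bigr).
\]
Since $\sum_{s=1}^T(T+\frac12-s)=T^2/2$, we also have $|D|\le\exp(\lambda BT^2/2+O(1))$ there. Now $BT/2\le m/16$, and the assumption $a\ge32(k+1)$ gives $(2k+2)n\le m/16$. Hence $|DG|\le M$ on the boundary, where
\[
M=\exp\bigl(\lambda mT/8+O(n)\bigr).
\]

Write $DG=\sum_{u\in\Z}g_u(G)X^u$ on the annulus. We apply Cauchy's inequality on the outer circle when $u\ge0$, and on the inner circle when $u<0$. This gives
\[
|g_u(G)\,q^{iu}|\le M|q|^{|u|T}\qquad(0\le i<n).
\]
We have
\begin{equation}\label{expand}
S_{i,e}(G)=\sum_{u\in\Z}g_u(G)\,q^{iu}\,\beta_{i,e,u},
\end{equation}
where $\beta_{i,e,u}$ is the coefficient of $x^e$ in $\exp(ux)/D(q^i\exp x)$. For $|x|\le\lambda/2$ and $0\le i<n$,
\[
|D(q^i\exp x)|\ge\prod_{s=1}^{\infty}\bigl(1-|q|^{s-1/2}\bigr)^{2B}>0.
\]
Thus $|\beta_{i,e,u}|\le C_0|q|^{-|u|/2}$ with $C_0$ independent of $n$, and the term of index $u$ in \eqref{expand} has absolute value at most $C_0M|q|^{|u|(T-1/2)}$.

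Insert \eqref{expand} into each column of the determinant and expand by multilinearity. We obtain an absolutely convergent sum over $(u_1,\ldots,u_m)\in\Z^m$. A term with two equal indices has two proportional columns and vanishes. For distinct integers we have $\sum_\nu|u_\nu|\ge(m^2-1)/4$. So the determinant has absolute value at most
\[
m!\,(C_0M)^m\,|q|^{(T-1)(m^2-1)/4}\Bigl(\sum_{u\in\Z}|q|^{|u|/2}\Bigr)^m\le\exp\left(-\frac{\lambda m^2T}{8}+O(n^2)\right).
\]
Substituting $m=an$ and $T=m/(8kb)+O(1)$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
If $\delta\ge r/a$, there is nothing to prove. Assume that $\delta a<r$, and let $n$ be large. Consider the matrix $(\rho_{i,e,\mu}(G))$ over $L$, with rows indexed by $(i,e,\mu)$ and columns indexed by $G\in\cG_n$.

Recall that $\omega_1=1$. By Lemma \ref{interpolation}, for each $(i,e)$ the column space contains the vector with entry $1$ in position $(i,e,1)$ and $0$ elsewhere. The $m$ rows with $\mu=1$ are therefore linearly independent modulo the rows with $\mu\ge2$. Take these $m$ rows together with a maximal independent set of rows with $\mu\ge2$. This gives $N\le\delta m$ independent rows. Choose $N$ columns on which they have a non-zero determinant $\Delta\in L$.

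Every row with $\mu\ge2$ is a linear combination of the selected rows with $\mu\ge2$. By \eqref{rho}, we may thus replace each row $(\rho_{i,e,1}(G))_G$ by $(S_{i,e}(G))_G$ without changing $\Delta$. We then use the Laplace expansion along these $m$ rows. It has at most $2^N$ terms. Since $|q|<1$, Lemma \ref{heights} shows that the entries of the other rows have absolute value at most $\exp(O(n))$, so each complementary minor is at most $\exp(O(n^2))$. Lemma \ref{small} now gives
\[
\log|\Delta|\le-\frac{\lambda a^3}{64\,kb}\,n^3+O(n^2).
\]
Comparing this with Lemma \ref{liouville} and letting $n\to\infty$, we obtain
\[
(2k+2)\,[L:\Q]\,h(q)\,\delta a\ge\frac{\lambda a^3}{64\,kb},
\]
which is the required bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Replacing $L$ by $L(q)$ multiplies its degree by at most $[\Q(q):\Q]$ and does not increase the dimensions. So we may assume that $q\in L$. By Lemma \ref{example} and Proposition \ref{prop},
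\begin{equation}\label{final}
[L:\Q]\cdot\dim_LV_k(A;L)\ge\min\left\{\frac1a\binom{b+k}{k},\ \frac{\lambda}{h(q)}\cdot\frac{a^2}{128\,k(k+1)\,b}\right\}
\end{equation}
whenever $a\ge32(k+1)$ and $a+kb\le A$. Each of the three choices below meets these conditions for large $A$.

For fixed $k\ge2$, take $a=\lfloor A/2\rfloor$ and $b=\lfloor A^{3/(k+1)}/(2k)\rfloor$. Both terms of the minimum are $\gg_{q,k}A^{2-3/(k+1)}$. This proves \eqref{main1}.

Next take $a=\lfloor A/2\rfloor$ and $k=b=\lceil3\log_2A\rceil$. Then $\binom{2k}{k}\ge2^k\ge A^3$, so the first term is at least $A^2$. The second term is $\gg_qA^2/(\log A)^3$. This proves \eqref{main2}.

Finally, suppose that $1/q\in\Z$ and $L=\Q$, so that $h(q)=\lambda$. Take $k=2$, $a=\lfloor7A/9\rfloor$ and $b=\lfloor A/9\rfloor$. The two terms are asymptotic to $A/126$ and $49A/6912$, and both exceed $A/142$ for large $A$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
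If the field in (1) has finite degree, we take it as $L$ in \eqref{main2}; then $\dim_LV(A;L)=1$. In (2) we may assume that $1\le\tau<2$. Every product of total weight at most $A$ would be a polynomial in $\xi$ of degree $O(A^\tau)$. This would give $\dim_LV(A;L)=O(A^\tau)$, contrary to \eqref{main2}.
\end{proof}

\begin{remark}
The products serve to supply more than $\delta a$ monomials whose poles have small order. For $k=1$ there are only $b+1$ monomials, which is why the method gives no linear bound in that case. The exponent $2$ comes from the second term of \eqref{final}, and allowing more factors cannot raise it.
\end{remark}

\section{A related problem about Fibonacci numbers}\label{secfib}

Let $F_j$ be the Fibonacci numbers. Duverney, Ke.~Nishioka, Ku.~Nishioka and Shiokawa \cite{DNNS97} deduced from Nesterenko's theorem that $\sum_jF_j^{-2s}$ and $\sum_jF_{2j-1}^{-s}$ are transcendental for all integers $s\ge1$. The counterparts of the odd zeta values are the sums
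\[
\Phi(s)=\sum_{j=1}^{\infty}\frac1{F_{2j}^{\,s}},\qquad s=1,3,5,\ldots.
\]

\begin{theorem}\label{fib}
The bounds \eqref{main1} and \eqref{main2} hold for the spaces spanned by $1$ and the products $\Phi(s_1)\cdots\Phi(s_l)$, with $s_1,\ldots,s_l\ge1$ odd and $s_1+\cdots+s_l\le A$. The constant in \eqref{main1}, where $l\le k$, depends only on $k$, and the constant in \eqref{main2} is absolute.
\end{theorem}

\begin{proof}
Put $p=(3-\sqrt5)/2$ and $q=p^2$. We may assume that $\sqrt5\in L$. The function
\[
f(X)=\sum_{j=1}^{\infty}\frac{p^j}{1-q^jX}+\sum_{j=0}^{\infty}\frac{p^j}{X-q^j}
\]
has only simple poles, all in $q^\Z$. Shifting the indices gives
\[
f(qX)=p^{-1}f(X)+\frac2{qX-1}.
\]
With $U(y)=e^{y/2}/(1-e^y)$, we have
\[
e^{x/2}f(e^x)=\frac1{2\sinh(x/2)}+\sum_{j=1}^{\infty}\bigl(U(j\log q+x)+U(j\log q-x)\bigr).
\]
In particular $\gamma_0=1$, so $f$ is admissible.

The identities $U''=U/4+2U^3$ and $(U')^2=U^2/4+U^4$ show by induction that $U^{(2i)}$ is a rational linear combination of $U,U^3,\ldots,U^{2i+1}$. By Binet's formula, $U(j\log q)=1/(\sqrt5\,F_{2j})$. Hence $\gamma_w$ is an $L$-linear combination of $1$ and the numbers $\Phi(s)$ with $s$ odd and $s\le w$. So $E_k(A)$ is contained in the space spanned by $1$ and the products of at most $k$ values $\Phi(s)$ of total weight at most $A$. Proposition \ref{prop} gives \eqref{final} for this space, and the first two choices of parameters in the proof of Theorem \ref{main} finish the argument.
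\end{proof}

\end{document}
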